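# Infinite-volume mixing for periodic dynamical systems: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

### Abstract

Lenci's definitions of infinite mixing describe the loss of memory in a system with an infinite invariant measure by means of *global observables*. For spatially periodic systems, that is, **Z**^d-extensions of probability-preserving maps, these properties have so far been derived from limit theorems or from hyperbolicity. We show that global-global mixing needs neither. It holds, in its strongest form, if and only if the base map is mixing and the displacement is strongly aperiodic. The same characterization is valid at every order. We also characterize global-local mixing, and find that the five definitions reduce to exactly two different properties. The two coincide when the system has a product structure, and a walk driven by a Bernoulli shift separates them. The results are applied to random walks without moment conditions, to periodic Lorentz gases of balls in any dimension and with any horizon, and to abelian covers of homogeneous spaces.

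## 1. Introduction

When a dynamical system preserves an infinite measure, the correlation of two localized functions usually vanishes in the long run, whether or not the dynamics is chaotic. The classical notions of infinite mixing, due to Hopf, Krickeberg, and Krengel and Sucheston, are reviewed by Lenci in [1, 2]. He proposed to use instead bounded functions $F$ that have an *infinite-volume average* $A_\mu(F)$, and to ask whether

$$\frac1{\mu(V)}\int_V (F\circ T^n)\,G\,d\mu\to A_\mu(F)A_\mu(G),\tag{1}$$

$$\mu\big((F\circ T^n)\,g\big)\to A_\mu(F)\,\mu(g).\tag{2}$$

Here $g$ is integrable and $V$ is a large box. Variants of (1) give the definitions **(M1)**–**(M2)** of *global-global mixing*, and variants of (2) give the definitions **(M3)**–**(M5)** of *global-local mixing*. The main positive result, Theorem 9 of [1], establishes them for strongly aperiodic random walks in $\mathbf Z^d$ with a finite moment of order $\max\{2,[d/2]+1\}$.

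The subject has since grown in two directions. For the Farey map, the other example of [1], global-local mixing was proved in [3] and later extended to many intermittent maps [4]. We follow the direction of the random walk, which leads to the *periodic systems*

$$T(a,y)=(a+\tau(y),\,f(y)),\qquad a\in\mathbf Z^d,\tag{3}$$

where $f$ preserves a probability measure.

Lenci treated lifts of expanding circle maps [5]. Giulietti, Hammerlindl and Ravotti obtained rates for accessible real extensions of subshifts of finite type [6]. The K-property, which is related to **(M3)**, is known for recurrent Lorentz gases [7, 8]. The most general theorem for (3) that we know is due to Dolgopyat and Nándori [9]. It states that a mixing local limit theorem for $\tau$ implies (2), and also (1) when the limit in $V$ is taken before the limit in $n$.

We replace these sufficient conditions with exact ones. Our main result, Theorem 3, says:

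*A periodic system is global-global mixing if and only if $f$ is mixing and $\tau$ is strongly aperiodic.*

Here $f$ is an arbitrary probability-preserving map and $\tau$ is merely measurable. The limit (1) is obtained jointly in $V$ and $n$. It holds for any number of observables when $f$ is mixing of the corresponding order. Theorem 4 characterizes global-local mixing and shows that

$$\textbf{(M5)}\Leftrightarrow\textbf{(M4)}\Leftrightarrow\textbf{(M3)}\ \Rightarrow\ \textbf{(M2)}\Leftrightarrow\textbf{(M1)}.$$

The middle implication can be reversed under a product structure (Theorem 7), but not in general (Theorem 10). We give no rates. Nor do we recover the results of [9] on non-periodic systems, or on global-local mixing for observables with non-uniform averages.

Theorem 3 has ancestors in finite ergodic theory. Rudolph proved that mixing lifts to weakly mixing isometric extensions [10], and Lemańczyk and Parreau lifted mixing and disjointness to Rokhlin extensions [11, 12]. We borrow their strategy of studying limit joinings spectrally, and the part of Theorem 3 concerning **(M1)** is close to their results. The joint limit poses an additional problem. The time $n$ may be arbitrarily large compared with $V$, so $F$ is sampled around a distant point $\tau_n(y)$, about whose distribution nothing is assumed.

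Section 2 gives the definitions and Section 3 the examples. Section 4 contains the general theorems, their proofs, and the results for the examples.

## 2. Periodic systems, their observables and the definitions of infinite mixing

Let $(Y,\nu)$ be a probability space, $f$ a measure-preserving map of $Y$, not necessarily invertible, and $\tau:Y\to\mathbf Z^d$ a measurable function. The map (3) acts on $M=\mathbf Z^d\times Y$ and preserves $\mu$, the product of the counting measure and $\nu$. Setting $\tau_n=\sum_{l=0}^{n-1}\tau\circ f^l$, we have $T^n(a,y)=(a+\tau_n(y),f^ny)$.

For a prime $p$, let $T_p$ be the quotient of $T$ on $(\mathbf Z/p\mathbf Z)^d\times Y$. Write $\mathbf T=\mathbf R/2\pi\mathbf Z$. For $\theta\in\mathbf T^d$, define an isometry of $L^2(\nu)$ by

$$U_\theta\phi=e^{i\theta\cdot\tau}\,\phi\circ f .$$

**Definition 1.** The function $\tau$ is *strongly aperiodic* if $U_\theta$ has no eigenvector for any $\theta\ne0$.

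This is the usual aperiodicity condition for cocycles. For a random walk it agrees with Definition 8 of [1]; see Corollary 9.

### 2.1. The exhaustive family

As in [1], we use all the *boxes* $V=B_{b,r}\times Y$, where $B_{b,r}\subset\mathbf Z^d$ is the cube of center $b$ and radius $r$. The notation $V\uparrow M$ means $r\to\infty$, uniformly in $b$. Let $\mu_V$ be the normalized restriction of $\mu$ to $V$, and set

$$A_\mu(F)=\lim_{V\uparrow M}\mu_V(F)$$

when the limit exists. Dominated convergence gives $\mu(T^{-1}V\,\triangle\, V)=o(\mu(V))$, which is assumption **(A1)** of [1].

### 2.2. Global and local observables

Observables are complex-valued. We call $F$ *simple* if

$$F(a,y)=\sum_{q=1}^m\omega_q(a)\mathbf 1_{E_q}(y),$$

where the $\omega_q$ are bounded and $\{E_q\}$ is a finite partition of $Y$. We call a bounded measurable $F$ *tame* if, for every $\varepsilon>0$, some simple $F'$ satisfies

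$$\int_Y\sup_a|F(a,y)-F'(a,y)|\,d\nu(y)<\varepsilon.\tag{4}$$

One may replace $F'(a,\cdot)$ with the conditional expectation of $F(a,\cdot)$ on $\{E_q\}$, which at most doubles the error. Hence $F'$ can be chosen with the same bound as $F$ and the same average on every box.

The class $\mathcal G$ of *global observables* consists of the tame functions for which $A_\mu$ exists. If $Y$ is a separable metric space, every bounded uniformly continuous function is tame. So is every bounded function that depends on $y$ through a fixed countable partition, and so are uniform limits of these. Thus $\mathcal G$ contains the class in Theorem 9 of [1] and the class $\mathbb G_U$ of [9].

The *local observables* are all of $\mathcal L=L^1(\mu)$. For a finite partition $\alpha$ of $Y$, let $\mathcal L_\alpha$ consist of those that are constant on each set $\{a\}\times E$, $E\in\alpha$. The union of the $\mathcal L_\alpha$ is dense in $\mathcal L$.

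### 2.3. Global-global mixing

Fix $k\ge1$ and consider times $0=n_0<n_1<\dots<n_k$. We write $\mathbf n\to\infty$ when all the gaps $n_j-n_{j-1}$ diverge. The map $f$ is *mixing of order $k$* if $\nu(\bigcap_{j=0}^k f^{-n_j}E_j)\to\prod_j\nu(E_j)$ for all measurable sets $E_j$. Order 1 is ordinary mixing.

**(M1)**$_k$ If $F_0,\dots,F_k\in\mathcal G$ and the averages on the left exist, then

$$\lim_{\mathbf n\to\infty}A_\mu\Big(\prod_{j=0}^kF_j\circ T^{n_j}\Big)=\prod_{j=0}^kA_\mu(F_j).$$

**(M2)**$_k$ If $F_0,\dots,F_k\in\mathcal G$, then, jointly in $\mathbf n$ and $V$,

$$\lim_{\mathbf n\to\infty,\ V\uparrow M}\mu_V\Big(\prod_{j=0}^kF_j\circ T^{n_j}\Big)=\prod_{j=0}^kA_\mu(F_j).$$

We drop the index when $k=1$. The existence proviso in **(M1)** is the one in Proposition 2 of [1].

### 2.4. Global-local mixing

**(M3)** If $F\in\mathcal G$, $g\in\mathcal L$ and $\mu(g)=0$, then $\mu((F\circ T^n)g)\to0$.

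**(M4)**$_k$ If $F_1,\dots,F_k\in\mathcal G$ and $g\in\mathcal L$, then

$$\lim_{\mathbf n\to\infty}\mu\Big(g\prod_{j=1}^kF_j\circ T^{n_j}\Big)=\mu(g)\prod_{j=1}^kA_\mu(F_j).$$

**(M5)**$_k$ For every finite partition $\alpha$, the limit in **(M4)**$_k$ holds uniformly over $g\in\mathcal L_\alpha$ with $\mu(|g|)=1$.

### 2.5. Hierarchy of definitions

**Proposition 2.** One has **(M2)**$_k\Rightarrow$ **(M1)**$_k\Rightarrow$ **(M1)** and **(M5)**$_k\Rightarrow$ **(M4)**$_k\Rightarrow$ **(M4)** $\Rightarrow$ **(M3)**. Moreover:

- **(M1)**$_k$ implies that $f$ and every $T_p$ are mixing of order $k$;
- each of **(M1)** and **(M4)** implies that $\tau$ is strongly aperiodic.

*Proof.* The two chains follow from the definitions and the density of $\bigcup_\alpha\mathcal L_\alpha$. Bounded $p\mathbf Z^d$-periodic functions are tame and form a $T$-invariant algebra. On this algebra $A_\mu$ is the normalized integral over the quotient, which gives the first item.

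Suppose that $U_\theta\phi=z\phi$, with $\theta\neq0$ and $\phi\ne0$. Then $|z|=1$ and $|\phi|$ is $f$-invariant, so we may assume that $\phi$ is bounded. The function $F(a,y)=e^{i\theta\cdot a}\phi(y)$ belongs to $\mathcal G$, with $A_\mu(F)=0$ and $F\circ T=zF$. Let $g$ be the restriction of $\bar F$ to $\{0\}\times Y$. Both $A_\mu((F\circ T^n)\bar F)$ and $\mu((F\circ T^n)g)$ equal $z^n\nu(|\phi|^2)$, which does not tend to 0. Q.E.D.

## 3. Examples

### 3.1. Random walks with dependent steps

Let $f$ be the left shift on two-sided sequences $y=(y(l))_{l\in\mathbf Z}$ over a countable alphabet. Let $\nu$ be shift-invariant, and let $\tau$ depend only on $y(0)$. Denote by $\nu^-$ and $\nu^+$ the laws of the past $(y(l))_{l<0}$ and of the future $(y(l))_{l\ge0}$. We say that the walk has a *product structure* if

$$\nu\ll\nu^-\times\nu^+.\tag{5}$$

This is clear for independent letters and for Markov chains. It also holds for every *weak Bernoulli* process. By definition, for such a process the joint law of the past and of $(y(l))_{l\ge m}$ is within $\beta_m$ of the product of its marginals in total variation, where $\beta_m\to0$.

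To see this, let $N$ be null for $\nu^-\times\nu^+$. Consider the pairs formed by a past and a sequence $(y(l))_{l\ge m}$ that can be completed to a point of $N$ by a word with positive conditional probability given $(y(l))_{l\ge m}$. There are countably many words, so these pairs form a null set for the product of the marginals. Almost every point of $N$ projects to such a pair. Hence $\nu(N)\le\beta_m$ for all $m$. Iterating the definition also shows that a weak Bernoulli process is mixing of all orders.

As a special case, let $\tau$ be any measurable function of an i.i.d. sequence $(\eta_l)$ over a countable alphabet. Let $\delta_m$ be the least probability that $\tau$ differs from a function of $\eta_{-m},\dots,\eta_m$. If

$$\sum_m\delta_m<\infty,\tag{6}$$

then the letters $y(l)=(\eta_l,\tau\circ f^l)$ form a weak Bernoulli process. Indeed, outside an event of probability at most $2\sum_{l\ge m}\delta_l$, the letters with $l<-m$ agree with functions of $(\eta_l)_{l<0}$, and those with $l>m$ agree with functions of $(\eta_l)_{l>0}$.

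### 3.2. A trapped walk

Take $d=1$. Set $h_1=1$ and $h_{j+1}=10h_j+1$. Let $\eta_l=(K_l,Z_l)$, $l\in\mathbf Z$, where all the variables are independent. Each $Z_l$ is a fair bit, and $K_l=j$ with probability $p_j$ proportional to $\exp(-h_j^2)$. Let $f$ be the shift on these sequences.

Think of infinitely many switches. At time $l$, switch number $K_l$ is set to the value $Z_l$. The state of switch $j$ just before time $l$ is $s_j(l)=Z_t$, where $t<l$ is the last time with $K_t=j$. Define

$$\tau=h_{K_0}\big(Z_0-s_{K_0}(0)\big).$$

The sums telescope:

$$\tau_n=\sum_jh_j\big(s_j(n)-s_j(0)\big).\tag{7}$$

The arithmetic of the $h_j$ is of the kind used to build weakly mixing rank-one maps with non-ergodic square [13].

### 3.3. The periodic Lorentz gas

Let $O_1,\dots,O_N$ be closed balls in $\mathbf R^d$, $d\ge2$, whose $\mathbf Z^d$-translates are pairwise disjoint. A particle moves among the translates with unit speed and specular reflections. No condition is put on the horizon.

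The collision map has the form (3). Here $Y$ is the set of outgoing unit vectors on $\bigcup_i\partial O_i$, with the normalized billiard measure, and $\tau$ records which translate is hit next.

### 3.4. Homogeneous spaces

Let $\mathsf G$ be a connected simple Lie group with finite center, $\Lambda$ a lattice in $\mathsf G$, and $\pi:\Lambda\to\mathbf Z^d$ a surjective homomorphism. Let $T$ be the right translation on $\ker\pi\backslash\mathsf G$ by an element that generates an unbounded subgroup. A fundamental domain of $\Lambda$ puts $T$ in the form (3).

An example is the time-one horocycle map on a $\mathbf Z^d$-cover of a hyperbolic surface of finite area. Its base has zero entropy.

## 4. General and specific results

### 4.1. General results

**Theorem 3.** For every periodic system and every $k\ge1$, the following are equivalent.

- (a) $f$ is mixing of order $k$ and $\tau$ is strongly aperiodic.
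- (b) If $F_0,\dots,F_k$ are tame and at least one of them has infinite-volume average 0, then $\mu_V(\prod_jF_j\circ T^{n_j})\to0$, jointly as $\mathbf n\to\infty$ and $V\uparrow M$.
- (c) **(M2)**$_k$ holds.
- (d) **(M1)**$_k$ holds.

In (b), the other observables need not have averages. For this reason (a) also gives global-global mixing for the larger class $\mathbb G_{AO}$ of [9], where one uses boxes containing the origin and lets $V\uparrow M$ first.

Indeed, let $F\in\mathbb G_{AO}$ have average $c$. By definition, for a suitable fixed cube size, the mean $F^\sharp(a)$ of $F$ over the cube around $a$ is $\varepsilon$-close to $c$ outside a set of upper density at most $\varepsilon$. The function $F-F^\sharp$ is tame and has $A_\mu(F-F^\sharp)=0$, so (b) disposes of it. By **(A1)**, the remainder $F^\sharp-c$ contributes $O(\varepsilon)$ for each fixed $n$.

For global-local mixing, given sets $E_0,\dots,E_k\subset Y$ and $\mathbf u=(u_1,\dots,u_k)\in\mathbf Z^{dk}$, put

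$$\kappa_{\mathbf n}(\mathbf u)=\nu\Big(\bigcap_{j=0}^kf^{-n_j}E_j\ \cap\ \bigcap_{j=1}^k\{\tau_{n_j}=u_j\}\Big).$$

We consider the following condition.

**(S)**$_k$ For all measurable $E_0,\dots,E_k$ and all $\mathbf v\in\mathbf Z^{dk}$, one has $\|\kappa_{\mathbf n}(\cdot-\mathbf v)-\kappa_{\mathbf n}\|_{\ell^1}\to0$ as $\mathbf n\to\infty$.

**Theorem 4.** If $f$ is mixing of order $k$ and **(S)**$_k$ holds, then **(M5)**$_k$ holds. Conversely, **(M3)** implies that $f$ is mixing and that **(S)**$_1$ holds. Consequently **(M3)**, **(M4)** and **(M5)** are equivalent, and they imply **(M2)**.

Condition **(S)** involves no scaling sequence and no limit law. It is the dynamical analog of Lorentz's criterion for a summation method to sum all almost convergent sequences [14].

### 4.2. A limit measure

Both proofs use the same construction. Assume that $f$ is mixing of order $k$, and fix tame $F_0,\dots,F_k$ bounded by 1.

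If $|F-F'|(a,y)\le e(y)$ for all $a$, then $|F-F'|\circ T^n\le e\circ f^n$. The average of the latter on any box is $\nu(e)$. By (4), we may therefore assume that the $F_j$ are simple, with a common partition $\{E_q\}_{q=1}^m$.

Now code $f$ by the countable partition generated by $\tau$ and the $E_q$. The hypotheses of both theorems pass to this factor, and the integrals to be computed do not change. So we may assume that $Y$ is a one-sided shift space over a countable alphabet, on which $f$, $\tau$ and the $\mathbf 1_{E_q}$ are continuous.

Let $\Omega$ be the compact space of maps from $\mathbf Z^d$ to the closed unit polydisc of $\mathbf C^m$, with translations $(\sigma^uw)(a)=w(a+u)$. Set

$$\Phi(y,w)=\sum_qw(0)_q\mathbf 1_{E_q}(y),\qquad \Psi(w)=\sum_qw(0)_q\,\nu(E_q).$$

Then $F_j(a,y)=\Phi(y,\sigma^a\omega^j)$ for some $\omega^j\in\Omega$. Let $\Omega_j$ be the orbit closure of $\omega^j$. The infinite-volume limit is uniform in the center of the box. Hence, whenever $A_\mu(F_j)$ exists,

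$$\frac1{\#B_{0,r}}\sum_{u\in B_{0,r}}\Psi(\sigma^uw)\to A_\mu(F_j)\quad\text{uniformly in }w\in\Omega_j.\tag{8}$$

Let $X=Y^{k+1}\times\Omega_0\times\dots\times\Omega_k$, with points $x=(\mathbf y,\mathbf w)$. Take boxes $V_i$, radius 0 being allowed, and times $\mathbf n=\mathbf n^{(i)}\to\infty$. Let $\lambda_i$ be the image of $\mu_{V_i}$ under the map that sends $(a,y)$ to

$$y_j=f^{n_j}y,\qquad w_j=\sigma^{a+\tau_{n_j}(y)}\omega^j\qquad(0\le j\le k).$$

Thus $w_j$ is the observable $F_j$ seen from the position reached at time $n_j$. We have

$$\mu_{V_i}\Big(\prod_jF_j\circ T^{n_j}\Big)=\int_X\prod_j\Phi(y_j,w_j)\,d\lambda_i.\tag{9}$$

Each $y_j$ has law $\nu$, so $(\lambda_i)$ is tight. The integrand in (9) is bounded and continuous. It therefore suffices to compute its integral for an arbitrary weak limit point $\lambda$. We write $\mathsf E$ for integration with respect to $\lambda$.

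**Lemma 5.**

- (i) Under $\lambda$, the variables $y_0,\dots,y_k$ are independent, each with law $\nu$.
- (ii) $\lambda$ is preserved by the map $R_0$ given by $y_j\mapsto fy_j$, $w_j\mapsto\sigma^{\tau(y_j)-\tau(y_0)}w_j$.
- (iii) If a $\lambda$-preserving map acts on $\mathbf y$ as $f\times\dots\times f$, its invariant sets are independent of $\mathbf y$.
- (iv) If countably many $\lambda$-preserving maps $Q_u$ leave $\mathbf y$ fixed, then $x\mapsto Q_{c(\mathbf y)}x$ preserves $\lambda$ for every measurable $c$.

*Proof.* Item (i) is mixing of order $k$, tested on cylinders.

For (ii), use the identity $\tau_n(fy)=\tau_n(y)+\tau(f^ny)-\tau(y)$. It shows that $R_0$ is induced by $(a,y)\mapsto(a,fy)$, which preserves $\mu_{V_i}$. So $R_0$ preserves each $\lambda_i$. Being continuous, it preserves $\lambda$.

For (iii), the integral of a bounded function of $\mathbf y$ over an invariant set equals the integral of each of its Birkhoff averages. These converge to a constant, because $f\times\dots\times f$ is ergodic.

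For (iv), note that $Q_u$ preserves the restriction of $\lambda$ to $\{c(\mathbf y)=u\}$. Q.E.D.

### 4.3. Proof of Theorem 3

Writing $F_j=A_\mu(F_j)+(F_j-A_\mu(F_j))$ and expanding the product gives (b) $\Rightarrow$ (c). Proposition 2 gives (c) $\Rightarrow$ (d) $\Rightarrow$ (a). It remains to prove (a) $\Rightarrow$ (b).

Construct $\lambda$ with $V_i\uparrow M$. Let $S^u$ apply $\sigma^u$ to all the $w_j$ at once and fix $\mathbf y$. A fixed translation changes only a vanishing fraction of $V_i$, so $S^u$ preserves $\lambda$. By Lemma 5(ii) and (iv), $\lambda$ is also preserved by

$$R:\quad y_j\mapsto fy_j,\qquad w_j\mapsto\sigma^{\tau(y_j)}w_j\qquad(0\le j\le k).$$

This map commutes with $S$.

For bounded $\xi$, let $\xi^*$ be its conditional expectation on the $S$-invariant sets. It is the $L^2$ limit of the averages of $\xi\circ S^u$ over $u\in B_{0,r}$. Let $\mathcal J$ be the $\sigma$-algebra of the sets that are invariant mod $\lambda$ under both $R$ and $S$.

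If $\xi$ is a function of $w_j$ alone, so is $\xi^*$, and $\xi^*$ is almost surely unchanged by all translations of $w_j$. Since $R$ only translates $w_j$, such a $\xi^*$ is $\mathcal J$-measurable.

**Lemma 6.** Let $\mathcal Z$ be a $\sigma$-algebra that is independent of $y_j$, is invariant under $S$, and satisfies $R^{-1}\mathcal Z\subset\mathcal Z$. Then

$$\mathsf E[\xi\,\phi(y_j)\,\zeta]=\mathsf E[\xi^*\,\phi(y_j)\,\zeta]$$

for every bounded function $\xi$ of $w_j$, every bounded $\phi$ on $Y$, and every bounded $\mathcal Z$-measurable $\zeta$.

*Proof.* The function $\zeta^*$ is $\mathcal Z$-measurable and $\phi(y_j)$ is $S$-invariant. Hence

$$\mathsf E[\xi\phi\zeta^*]=\mathsf E[\xi^*\phi\zeta^*]=\mathsf E[\xi^*\phi\zeta].$$

So it suffices to show that $I=\mathsf E[\xi\phi\zeta]$ vanishes when $\zeta^*=0$.

Compose the integrand first with $R^l$ and then with $x\mapsto S^{-\tau_l(y_j)}x$. Both maps preserve $\lambda$, and together they leave $w_j$ unchanged. For every $l\ge0$ we get

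$$I=\mathsf E\big[\xi\cdot\phi(f^ly_j)\cdot\zeta(R^lS^{-\tau_l(y_j)}x)\big].$$

Averaging over $l$ and applying the Cauchy–Schwarz inequality removes $w_j$:

$$|I|^2\le\|\xi\|_\infty^2\ \mathsf E\,\Big|\frac1L\sum_{l=0}^{L-1}\phi(f^ly_j)\,\zeta(R^lS^{-\tau_l(y_j)}x)\Big|^2.\tag{10}$$

The inner product of $\zeta\circ R^lS^u$ with $\zeta\circ R^{l'}S^{u'}$ depends only on $(l-l',u-u')$, and defines a positive definite function on $\mathbf Z^{1+d}$. By Herglotz's theorem it equals

$$\int e^{i(l-l')t+i(u-u')\cdot\theta}\,d\rho(t,\theta)$$

for a finite measure $\rho$ on $\mathbf T\times\mathbf T^d$. Moreover $\rho(\mathbf T\times\{0\})=\|\zeta^*\|_2^2=0$.

All the functions $\zeta\circ R^lS^u$ are $\mathcal Z$-measurable, hence jointly independent of $y_j$. We may thus evaluate the expectation in (10) with $y_j$ frozen, and then integrate over $y_j$. The result is

$$\int\Big\|\frac1L\sum_{l=0}^{L-1}(e^{it}U_{-\theta})^l\phi\Big\|^2_{L^2(\nu)}\,d\rho(t,\theta).$$

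For $\theta\ne0$, the isometry $e^{it}U_{-\theta}$ has no nonzero fixed vector, by strong aperiodicity. By the mean ergodic theorem, the integrand tends to 0 for $\rho$-almost every $(t,\theta)$. Dominated convergence gives $I=0$. Q.E.D.

For $P\subset\{0,\dots,k\}$, let $\mathcal A_P$ be the $\sigma$-algebra generated by $\mathcal J$ and the $w_s$, $s\in P$. We claim that *$\mathcal A_P$ is independent of $\mathbf y$*. For empty $P$ this is Lemma 5(iii).

Suppose the claim holds for $P$, and take $j\notin P$. Let $\mathcal Z$ be generated by $\mathcal A_P$ and the $y_s$, $s\ne j$. It is independent of $y_j$, by the induction hypothesis and Lemma 5(i). It has the invariance required in Lemma 6, because $w_s\circ R$ is a function of $(y_s,w_s)$.

Take bounded functions $\xi=\xi(w_j)$ and $\psi=\prod_s\phi_s(y_s)$, and a bounded $\mathcal A_P$-measurable $\chi$. Then

$$\mathsf E[\xi\chi\psi]=\mathsf E[\xi^*\chi\psi]=\mathsf E[\xi^*\chi]\,\mathsf E[\psi]=\mathsf E[\xi\chi]\,\mathsf E[\psi].$$

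The first and last equalities are Lemma 6. The middle one holds because $\xi^*\chi$ is $\mathcal A_P$-measurable. This proves the claim for $P\cup\{j\}$.

Finally, let $j$ be an index with $A_\mu(F_j)=0$. Let $P$ consist of all the other indices, and define $\mathcal Z$ as above. Put $\zeta=\prod_{s\ne j}\Phi(y_s,w_s)$ and $\xi_q=w_j(0)_q$. The functions $\xi_q^*\zeta$ are $\mathcal Z$-measurable, hence independent of $y_j$. By Lemma 6,

$$\mathsf E[\Phi(y_j,w_j)\zeta]=\sum_q\mathsf E[\xi_q^*\mathbf 1_{E_q}(y_j)\zeta]=\sum_q\nu(E_q)\,\mathsf E[\xi_q^*\zeta]=\mathsf E[\Psi(w_j)^*\,\zeta].$$

By (8), $\Psi(w_j)^*=0$. So every limit point of (9) is 0, which is (b). Q.E.D.

### 4.4. Proof of Theorem 4

Assume mixing of order $k$ and **(S)**$_k$. Since $\alpha$ is finite, it is enough to prove the limit in **(M4)**$_k$ for $g=\mathbf 1_{\{a\}\times E}$, uniformly in $a$. Construct $\lambda$ with $F_0(a,y)=\mathbf 1_E(y)$ and $V_i=\{a_i\}\times Y$, where the $a_i$ are arbitrary. Then $\Omega_0$ is a single point.

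For cylinders $C_j$ and a continuous function $\Xi$,

$$\int\prod_j\mathbf 1_{C_j}(y_j)\ \Xi(w_1,\dots,w_k)\,d\lambda_i=\sum_{\mathbf u}\kappa_{\mathbf n}(\mathbf u)\,\Xi(\sigma^{a_i+u_1}\omega^1,\dots,\sigma^{a_i+u_k}\omega^k),$$

where $\kappa_{\mathbf n}$ is formed with the $C_j$. By **(S)**$_k$, $\lambda$ is invariant under translations of each $w_j$ separately.

By Lemma 5(ii) and (iv), $\lambda$ is then preserved by the map that applies $f$ to every $y_j$ and fixes $\mathbf w$. By Lemma 5(iii), $\mathbf w$ is independent of $\mathbf y$. Hence the limit of (9) is

$$\nu(E)\,\mathsf E\prod_{j=1}^k\Psi(w_j).$$

Averaging over the translations of each $w_j$ and using (8), we find that this equals $\nu(E)\prod_{j\ge1}A_\mu(F_j)$, as required.

Conversely, assume **(M3)**. The choice $F=\mathbf 1_{E_1}(y)$ and $g=\mathbf 1_{\{a=0\}}(\mathbf 1_{E_0}(y)-\nu(E_0))$ shows that $f$ is mixing.

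Fix $v\in\mathbf Z^d$ and write $\Delta\kappa=\kappa(\cdot-v)-\kappa$. For an arbitrary $\omega\in\ell^\infty(\mathbf Z^d)$, take

$$F(a,y)=\big(\omega(a+v)-\omega(a)\big)\mathbf 1_{E_1}(y),\qquad g=\mathbf 1_{\{v\}\times E_0}-\mathbf 1_{\{0\}\times E_0}.$$

Then $F\in\mathcal G$, with average 0, and **(M3)** reads $\sum_u\omega(u)\,\Delta^2\kappa_n(u)\to0$. By Schur's theorem, a weakly null sequence in $\ell^1$ is norm null. So $\|\Delta^2\kappa_n\|_1\to0$.

Compare $\Delta\kappa_n$ with the mean of its translates by $0,v,\dots,(L-1)v$. This mean telescopes, and we obtain

$$\|\Delta\kappa_n\|_1\le\frac2L+L\,\|\Delta^2\kappa_n\|_1.$$

Letting $n\to\infty$ and then $L\to\infty$ gives **(S)**$_1$. The last assertion of the theorem now follows from Proposition 2 and Theorem 3. Q.E.D.

### 4.5. The random walk

We return to Section 3.1. For a word $c$ of length $m$, let $\tau(c)$ be the sum of the steps of its letters. Let $\nu(c\mid y)$ be the conditional probability of seeing $c$ on $[0,m)$, given all the other letters.

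Call $v$ a *detour* if $v=\tau(c')-\tau(c)$ for two words of equal length such that $\nu(c\mid y)\,\nu(c'\mid y)>0$ on a set of positive measure. Let $\Gamma$ be the subgroup of $\mathbf Z^d$ generated by the detours.

**Theorem 7.** Suppose that the walk has a product structure and that $f$ is mixing of order $k$. The following are equivalent.

- (a) $\tau$ is strongly aperiodic.
- (b) $T_p$ is mixing for every prime $p$.
- (c) $\Gamma=\mathbf Z^d$.
- (d) At least one of **(M1)**–**(M5)** holds.
- (e) **(M1)**$_k$, **(M2)**$_k$, **(M3)**, **(M4)**$_k$ and **(M5)**$_k$ all hold.

Loss of memory for sums of stationary sequences was studied by Berbee [15] and by Berbee and den Hollander [16]. The link between aperiodicity and exactness for extensions of Markov maps is due to Aaronson and Denker [17]. The proof of (c) $\Rightarrow$ (e) below adapts Schmidt's argument for invariant cocycles [18].

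Let $\mathcal F(I)$ be the $\sigma$-algebra generated by the letters with index in $I$.

**Lemma 8.** Under (5), there are numbers $\varepsilon_m\to0$ with the following property. If $|Z|\le1$ is $\mathcal F([0,\infty))$-measurable and $[0,m)\subset I\subset[0,\infty)$, then

$$\big\|\nu\big(Z\mid\mathcal F(I\cup(-\infty,0))\big)-\nu\big(Z\mid\mathcal F(I)\big)\big\|_1\le\varepsilon_m.$$

The same holds after translating or reflecting the indices.

*Proof.* Let $D$ be the density in (5). Let $D_m$ be its conditional expectation, under $\nu^-\times\nu^+$, on $\mathcal F((-\infty,m))$. By martingale convergence, $\varepsilon_m=2\|D-D_m\|_{L^1(\nu^-\times\nu^+)}$ tends to 0.

Put $Z'=Z-\nu(Z\mid\mathcal F(I))$, and let $|W|\le1$ be $\mathcal F(I\cup(-\infty,0))$-measurable. The function $\int WD_m\,d\nu^-$ is $\mathcal F(I)$-measurable, so $\iint Z'WD_m\,d\nu^-d\nu^+=0$. Hence $|\nu(Z'W)|\le\varepsilon_m$, and taking the supremum over $W$ gives the inequality. The last assertion follows from stationarity and from the symmetry of (5). Q.E.D.

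*Proof of Theorem 7.* The implications (e) $\Rightarrow$ (d) $\Rightarrow$ (a) $\Rightarrow$ (b) follow from Proposition 2 and Theorems 3 and 4.

*(b) $\Rightarrow$ (c).* Suppose that $\Gamma\ne\mathbf Z^d$. Then there are a prime $p$ and $\theta\ne0$ such that $p\theta=0$ and $e^{i\theta\cdot v}=1$ on $\Gamma$. By the definition of $\Gamma$, the function $Z_n=e^{i\theta\cdot\tau_n}$ agrees almost surely with a function of the letters outside $[0,n)$.

Apply Lemma 8 to discard the letters before $-m$, and then those from $n+m$ on. For a sufficiently large $m$, independent of $n$, we obtain

$$\frac12\le\big\|\nu\big(Z_n\mid\mathcal F([-m,0)\cup[n,n+m))\big)\big\|_1=\sum_{C,C'}\Big|\int_{C\cap f^{-n}C'}Z_n\,d\nu\Big|.$$

Here $C$ and $C'$ range over the cylinders on $[-m,0)$ and on $[0,m)$, respectively.

Each integral is a correlation, under $T_p$, of the zero-mean functions $e^{-i\theta\cdot a}\mathbf 1_C$ and $e^{i\theta\cdot a}\mathbf 1_{C'}$. So it tends to 0. The terms in which $C$ or $C'$ lies outside a finite family contribute at most the total measure of the omitted cylinders, uniformly in $n$. Thus the whole sum tends to 0, a contradiction.

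*(c) $\Rightarrow$ (e).* It suffices to prove **(S)**$_k$. Theorem 4 then gives **(M5)**$_k$, Proposition 2 gives (a), and Theorem 3 gives **(M2)**$_k$.

By approximation, assume that the sets $E_j$ depend on finitely many letters. The vectors $\mathbf v$ for which the limit in **(S)**$_k$ holds form a group. So we may take $\mathbf v=(0,\dots,0,v,\dots,v)$, where $v$ is a detour that first appears in position $r$.

Let $c,c'$ be words realizing $v$. Choose $\delta>0$ so that the set where both $\nu(c\mid y)$ and $\nu(c'\mid y)$ are at least $\delta$ has positive measure. Let $C$ be the part of this set where $c$ occurs at position 0; then $\nu(C)>0$.

On $C_l=f^{-l}C$, let $\gamma_l$ replace the word $c$ at position $l$ with $c'$. Conditioning on the other letters gives

$$\int_{C_l}\psi\circ\gamma_l\,d\nu\le\delta^{-1}\int\psi\,d\nu\qquad(\psi\ge0).\tag{11}$$

Take any sequence $\mathbf n^{(i)}\to\infty$, and let $t_i$ be the integer part of the midpoint of its $r$-th gap. Let $\Xi_i$ be the sign of $\kappa_{\mathbf n}(\cdot-\mathbf v)-\kappa_{\mathbf n}$. For $s=0,1$, define

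$$H_i^s=\Big[\,\Xi_i\big((\tau_{n_1},\dots,\tau_{n_k})+s\mathbf v\big)\prod_j\mathbf 1_{E_j}\circ f^{n_j}\Big]\circ f^{-t_i}.$$

Then

$$\nu(H_i^1-H_i^0)=\|\kappa_{\mathbf n}(\cdot-\mathbf v)-\kappa_{\mathbf n}\|_1 .$$

Pass to a subsequence along which $H^s_i\to H^s$ weakly in $L^2$. We only need to show that $H^0=H^1$.

For fixed $l$ and large $i$, the replacement $\gamma_l$ takes place deep inside the $r$-th gap. It leaves the indicators unchanged and adds $\mathbf v$ to the vector of sums. Thus $H_i^0\circ\gamma_l=H_i^1$ on $C_l$. By (11), composition with $\gamma_l$ is bounded in $L^2$, so $H^0\circ\gamma_l=H^1$ on $C_l$.

Approximate $H^0$ in $L^1$ by a function of finitely many letters. Such a function is unaffected by $\gamma_l$ for large $l$. Using (11) again, we get

$$\int_{C_l}|H^1-H^0|\,d\nu=\int_{C_l}|H^0\circ\gamma_l-H^0|\,d\nu\to0\qquad(l\to\infty).$$

Since $f$ is mixing, the left-hand side tends to $\nu(C)\,\nu(|H^1-H^0|)$. Hence $H^0=H^1$. Q.E.D.

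In particular, the theorem applies at all orders to weak Bernoulli steps, and to steps satisfying (6).

**Corollary 9.** For a random walk with independent steps, each of **(M1)**–**(M5)** holds if and only if the differences of the admissible jumps generate $\mathbf Z^d$. In that case they hold at all orders. Theorem 9 of [1] is valid without its moment condition.

*Proof.* Use the admissible jumps as letters. Every word has positive conditional probability, so $\Gamma$ is generated by the differences of the jumps, and Theorem 7 applies. The map of [1] is the one-sided factor of this system and inherits its mixing properties.

In [1], **(M5)** is stated for a partition into cylinders of length $m$, which may be infinite. However, $T^m$ maps the normalized measure on each such cylinder to the measure on a full cell $\{b\}\times Y$. So that version follows from ours with the trivial partition. Q.E.D.

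### 4.6. The trapped walk

**Theorem 10.** The walk of Section 3.2 satisfies **(M2)**$_k$ for all $k$, but none of **(M3)**–**(M5)**. Its step has all exponential moments, and $\delta_m\le4/m$.

Thus global-global mixing is strictly weaker than global-local mixing, even over a Bernoulli shift. The theorem also shows that (6) cannot be relaxed to $\delta_m=O(1/m)$.

*Proof.* The moments are finite because $|\tau|\le h_{K_0}$. The step is determined by $\eta_{-m},\dots,\eta_0$ unless $K_0$ is absent from $K_{-m},\dots,K_{-1}$. Since $p_{j+1}\le p_j/2$,

$$m\delta_m\le\sum_jmp_je^{-mp_j}\le\sum_j\min\{mp_j,(mp_j)^{-1}\}\le4 .$$

By (7), $\tau_n$ always belongs to the set $H$ of finite sums $\sum_j\epsilon_jh_j$ with $\epsilon_j\in\{0,\pm1\}$. If the coefficients of two such sums last differ at an index $j>J$, the distance between the sums is at least

$$h_j-2\sum_{i<j}h_i\ge\tfrac79h_j\ge\tfrac79\,10^J .$$

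So an interval of length $10^J/2$ contains at most $3^J$ points of $H$. Therefore $F(a,y)=\mathbf 1_H(a)$ belongs to $\mathcal G$, with $A_\mu(F)=0$. But $F\circ T^n=1$ on $\{0\}\times Y$ for every $n$. Thus **(M4)** fails, and by Theorem 4 so do **(M3)** and **(M5)**.

By Theorem 3, it remains to prove strong aperiodicity. Fix $\theta\ne0$. If $\theta h_j\to0$ in $\mathbf T$, then $\theta=\theta h_{j+1}-10\,\theta h_j\to0$, which is absurd. Hence $|\cos(\theta h_j/2)|$ stays bounded away from 1 along a subsequence.

Let $\psi$ be a bounded function of $\eta_{-m},\dots,\eta_m$. Let $J_n$ be the set of indices that occur among $K_0,\dots,K_{n-1}$ but not among $K_{-m},\dots,K_{-1}$.

Condition on all the $K_l$, and on the $Z_l$ with $l\ge-m$. This fixes $\psi$ and $\psi\circ f^n$. It also fixes (7), except for the terms $s_j(0)$ with $j\in J_n$, which remain independent fair bits. Therefore

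$$|\langle U_\theta^n\psi,\psi\rangle|\le\|\psi\|_\infty^2\int\prod_{j\in J_n}|\cos(\theta h_j/2)|\,d\nu .$$

Almost surely, $J_n$ increases to a cofinite set, so the right-hand side tends to 0. By density, $\langle U_\theta^n\phi,\phi\rangle\to0$ for all $\phi\in L^2(\nu)$. Hence $U_\theta$ has no eigenvector. Q.E.D.

### 4.7. The Lorentz gas and homogeneous spaces

We use two known facts about the collision map of a billiard on a flat torus with finitely many disjoint balls removed.

- The map is Bernoulli, hence mixing of all orders [19, 20, 21].
- Up to a null set, its phase space is covered by countably many rectangles of local stable and unstable manifolds. On each of them, the billiard measure is absolutely continuous with respect to a product measure [21, 22]. The points of a local stable manifold hit the same sequence of scatterers in the future, and those of a local unstable manifold do so in the past.

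**Theorem 11.** Every Lorentz gas of Section 3.3 satisfies **(M1)**$_k$, **(M2)**$_k$, **(M3)**, **(M4)**$_k$ and **(M5)**$_k$, for all $k$.

*Proof.* Code each collision by the index of its ball and by the value of $\tau$. We first check that this coding is injective on orbits without tangential collisions.

Consider two orbits that hit the same balls, at points $q_l,q_l'$, with outgoing velocities $v_l,v_l'$ and free paths $t_l,t_l'$. Put $Q_l=(q_l-q_l')\cdot(v_l-v_l')$. Let $r_l$ be the radius of the $l$-th ball, and let $c_l,c_l'>0$ be the sizes of the velocity jumps there. The reflection law gives

$$Q_{l+1}-Q_l=\frac{t_l+t_l'}2\,|v_l-v_l'|^2+\frac{c_{l+1}+c_{l+1}'}{2r_{l+1}}\,|q_{l+1}-q_{l+1}'|^2 .$$

The sequence $Q_l$ is bounded and monotone, and the free paths are bounded below. Hence $v_l-v_l'\to0$, and so $Q_l\to0$, as $l\to\pm\infty$. It follows that $Q_l\equiv0$, and the two orbits coincide.

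The gas is therefore isomorphic to a walk as in Section 3.1. By the second fact, the joint law of past and future is absolutely continuous with respect to a countable sum of product measures. It is then absolutely continuous with respect to a single product measure. Its density vanishes almost everywhere on the set where either marginal density does, so (5) holds.

Finally, $T_p$ is the collision map on $\mathbf R^d/p\mathbf Z^d$. By the first fact, $T_p$ is mixing and $f$ is mixing of all orders. Theorem 7 applies. Q.E.D.

For $d=2$ and $k=1$, global-local mixing and the iterated form of global-global mixing were obtained in [9] from local limit theorems.

**Theorem 12.** Every system of Section 3.4 satisfies **(M2)**$_k$, for all $k$.

*Proof.* We use the Howe–Moore theorem [23]: in a unitary representation of $\mathsf G$ without invariant vectors, matrix coefficients vanish at infinity. Thus the action of $\mathsf G$ on $\Lambda\backslash\mathsf G$ is mixing. By Mozes's theorem [24] it is mixing of all orders, and so is $f$.

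An eigenvector of $U_\theta$ corresponds to a nonzero function $F$ on $\mathsf G$ such that $F(\gamma x)=e^{i\theta\cdot\pi(\gamma)}F(x)$ for $\gamma\in\Lambda$, and $|F|\in L^2(\Lambda\backslash\mathsf G)$. Such functions carry a unitary representation of $\mathsf G$ by right translations. In it, $F$ is an eigenvector of an element that generates an unbounded subgroup. By Howe–Moore, $F$ is $\mathsf G$-invariant, hence constant. Since $\pi$ is onto, $\theta=0$. Theorem 3 applies. Q.E.D.
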